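\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Set-up}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}

\title{\textbf{The anticanonical Iitaka inequality in positive characteristic via resultants}}
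\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Benozzo proved an Iitaka-type inequality for anticanonical divisors in positive characteristic, for fibrations with regular, strongly $F$-regular general fibre whose target is a curve or, if $p\geq 5$, whose source is a threefold. We give one short proof of both results, which works in all dimensions and for all $p$. The required anticanonical sections on the base are coefficients of a resultant formed from the trace of Frobenius.
\end{abstract}

\tableofcontents

\section*{Introduction}

For a fibration $f\colon X\to Z$ of smooth complex projective varieties of dimensions $n$ and $m$, with general fibre $\Phi$, Iitaka's conjecture $C_{n,m}$ predicts that $\kappa(X,K_X)\geq\kappa(\Phi,K_\Phi)+\kappa(Z,K_Z)$. Building on work of Ejiri and Gongyo \cite{EG}, Chang showed that anticanonical divisors satisfy the opposite inequality, known as $C_{n,m}^-$. For smooth varieties the statement is as follows.

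\begin{theorem}[{\cite[Theorem 1.1]{Chang}}]
Let $f\colon X\to Z$ be as above. If the stable base locus of $-K_X$ does not dominate $Z$, then
\[
\kappa(X,-K_X)\leq\kappa(\Phi,-K_\Phi)+\kappa(Z,-K_Z).
\]
\end{theorem}

In characteristic $p>0$, Benozzo \cite{Ben} proved $C_{n,1}^-$ and, for $p\geq5$, $C_{3,m}^-$, for pairs that are strongly $F$-regular on a regular general fibre. The proof of $C_{n,1}^-$ rests on Ejiri's weak positivity theorem \cite{Eji17}, Tanaka's Bertini theorem \cite{Tan} and the theory of $F$-singularities in families \cite{PSZ}. The proof of $C_{3,m}^-$ splits into cases according to $\kappa(Z,-K_Z)$. It also needs Witaszek's canonical bundle formula \cite{Wit}, the anticanonical Iitaka fibration of a surface, and the absence of quasi-elliptic fibrations for $p\geq 5$.

Benozzo, Brivio and Chang \cite{BBC} then treated all dimensions, under a global Frobenius splitting condition on the fibre. They use the canonical bundle formula of Das and Schwede \cite{DS}, and they control the fibres of the Iitaka fibration of $-K_Z$ by Frobenius base change and foliations. Their condition excludes, for instance, supersingular elliptic fibres, so their theorem does not contain those of \cite{Ben}.

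We give a direct proof of the following statement.

\begin{theorem}[$C_{n,m}^-$]\label{main}
Let $f\colon X\to Z$ be a fibration of normal projective varieties over a perfect field of characteristic $p>0$, and let $\Delta\geq0$ be a $\Z_{(p)}$-divisor on $X$. Assume that:
\begin{itemize}
\item[(i)] a general fibre $\Phi$ is regular and, with $\Delta_\Phi:=\Delta|_\Phi$, the pair $(\Phi,\Delta_\Phi)$ is strongly $F$-regular;
\item[(ii)] for some positive integer $\bar m$ prime to $p$, the locus $\Bs(-\bar m(K_X+\Delta))$ does not dominate $Z$.
\end{itemize}
Then
\[
\kappa(X,-(K_X+\Delta))\leq\kappa(\Phi,-(K_\Phi+\Delta_\Phi))+\kappa(Z,-K_Z).
\]
\end{theorem}

The two main theorems of \cite{Ben} are the special cases in which $K_X+\Delta$ is $\Q$-Cartier and either $\dim Z=1$, or $\dim X=3$, $p\geq5$ and $Z$ is $\Q$-factorial. To our knowledge, the general case is new. The proof uses none of the results mentioned so far. Its inputs are duality for the Frobenius morphism, Serre vanishing, cohomology and base change, and the classical resultant.

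Here is the idea. Let $q$ be a power of $p$, let $A$ be a sufficiently ample line bundle on $X$, and put $\cE=f_*A$. Outside a subset of $Z$ of codimension at least two, the trace of Frobenius turns sections of $(1-q)K_X$ into a polynomial map $\theta$ of degree $q$ from a sum of copies of $\cE$ to its Frobenius pull-back, twisted by $\omega_Z^{1-q}$. Like a twisted endomorphism, such a map has a characteristic polynomial, whose coefficients are sections of multiples of $-K_Z$. Strong $F$-regularity lets us give $\theta$ a non-zero eigenvalue at a chosen point, so one coefficient is non-zero there. In this way, whenever a section of a multiple of $-(K_X+\Delta)$ vanishes on some fibres but not on another, we get a section of a multiple of $-K_Z$ that does the same at the corresponding points (Theorem \ref{descent}). A dimension count finishes the proof.

Several ingredients have appeared before. Applying the relative trace of Frobenius to direct images of ample line bundles is the method of Patakfalvi \cite{Pat} and Ejiri \cite{Eji17,Eji19}; in \cite{Eji19} it gives pseudoeffectivity of $-K_Z$. The use of strong $F$-regularity to absorb an anticanonical section into the boundary comes from \cite{EG}, and recurs in \cite{Ben}. The characteristic polynomial of a system of forms is due to Canny \cite{Canny}; see also Qi \cite{Qi}. Obtaining sections on the base of a family from invariants of tensors is a classical device, used for example in \cite{CH}. What we add is that, in degree $q$, Canny's polynomial does not depend on the frame, so that it can be applied to the trace of Frobenius and produces actual sections.

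\section{Preliminaries}

\subsubsection*{Notations}
\begin{itemize}
\item Except in the statement of Theorem \ref{main} and the first paragraph of its proof, the ground field $k$ is algebraically closed of characteristic $p>0$. Varieties are integral, and points are closed unless otherwise stated.
\item A fibration is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\cO_X=\cO_Z$. General fibres are those over the $\bar k$-points of a suitable dense open set. We write $X_S:=f^{-1}(S)$.
\item A $\Z_{(p)}$-divisor is a $\Q$-divisor whose coefficients have denominators prime to $p$.
\item For a $\Q$-divisor $D$ on a normal projective variety $Y$, $\kappa(Y,D)$ is the largest dimension of the image of the rational map given by $|lD|$, for $l>0$ with $lD$ integral. It is $-\infty$ if all these systems are empty. We do not require $D$ to be $\Q$-Cartier.
\item We write $q=p^e$, and $F^e$ for the $e$-th iterate of the absolute Frobenius morphism.
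\item The fibre of a vector bundle $\cE$ at a point $z$ is $\cE(z)$. The pull-back of a local section $x$ of $\cE$ to $F^{e*}\cE$ is $x^{[q]}$. In a frame of $\cE$ and the induced frame of $F^{e*}\cE$, the additive map $x\mapsto x^{[q]}$ raises each coordinate to the $q$-th power. We use the same notation on fibres and for matrices.
\end{itemize}

\subsection{The Trace of Frobenius}

On a normal variety $Y$, duality for the Frobenius morphism is an isomorphism
\begin{equation}\label{duality}
F^e_*\cO_Y((1-q)K_Y)\xrightarrow{\ \sim\ }\sHom_{\cO_Y}(F^e_*\cO_Y,\cO_Y),\qquad u\mapsto T_u,
\end{equation}
with $T_{gu}(h)=T_u(gh)$ for local functions $g,h$; see \cite[Section 1.3]{BK} and \cite[Sections 3 and 4]{BS}. If $y=(y_1,\dots,y_d)$ are \'etale coordinates on a smooth open set and $dy:=dy_1\wedge\dots\wedge dy_d$, then $(dy)^{1-q}$ corresponds to the map
\[
T_y\colon\ \sum_{0\leq\beta_i<q}c_\beta^q\,y^\beta\ \longmapsto\ c_{(q-1,\dots,q-1)}.
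\]
For $d=0$ this is the $q$-th root on $k$. Tensoring $T_u$ with a line bundle $A$ gives a map $F^e_*(A^q)\to A$, which we also call $T_u$.

If the coordinates are split into two groups $t=(t_1,\dots,t_m)$ and $y$, then
\begin{equation}\label{restriction}
T_{(t,y)}\big((t_1\cdots t_m)^{q-1}g\big)\big|_{t=0}=T_y\big(g|_{t=0}\big).
\end{equation}
Indeed, by additivity we may take $g=c^qt^\alpha y^\beta$ with all exponents less than $q$. Both sides are then $c|_{t=0}$ if $\alpha=0$ and $\beta=(q-1,\dots,q-1)$, and both are zero otherwise.

\subsection{Singularities}

\begin{definition}
Let $B\geq0$ be a $\Q$-divisor on a normal variety $\Phi$. The pair $(\Phi,B)$ is \textbf{strongly $F$-regular} if $\Phi$ has a finite open cover such that, on each member and for every effective divisor $D$, the natural map $\cO\to F^e_*\cO(\lceil(p^e-1)B\rceil+D)$ splits for some $e>0$.
\end{definition}

We only need the following standard reformulation.

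\begin{lemma}\label{sfr}
Let $(\Phi,B)$ be strongly $F$-regular, with $\Phi$ smooth and $B$ a $\Z_{(p)}$-divisor, and let $D$ be an effective divisor. For all sufficiently divisible $e$ the following holds. If $u$ is a section of $\omega_\Phi^{1-q}$ and $\divi(u)=(q-1)B+D$ on an open set $V$, then $T_u$ is surjective on $V$.
\end{lemma}

\begin{proof}
Put $D_e:=\lceil(p^e-1)B\rceil+D$. On each member of the cover there are $e$ and $\psi\colon F^e_*\cO(D_e)\to\cO$ with $\psi(1)=1$. The $j$-th iterate of $\psi$ is a map
\[
F^{je}_*\cO\big((1+p^e+\dots+p^{(j-1)e})D_e\big)\to\cO
\]
sending $1$ to $1$, and the divisor appearing here is at least $D_{je}$. So, for $e$ sufficiently divisible, such a $\psi$ exists on every member of the cover, and $D_e=(q-1)B+D$.

Work locally on $V$, with an equation $g$ of $D_e$. The section $u/g$ generates $\omega_\Phi^{1-q}$. By \eqref{duality}, the map $h\mapsto\psi(h/g)$ is therefore $T_{cu/g}$ for some regular function $c$. Evaluating at $h=g$ gives $T_u(c)=1$.
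\end{proof}

\subsection{Resultants}

\begin{theorem}[{The resultant, see \cite[Sections 2 and 5]{Jou} or \cite{Dem}}]\label{resultant}
Let $G=(G_1,\dots,G_N)$ be a column of $N\geq1$ forms of degree $q$ in $\xi=(\xi_1,\dots,\xi_N)$. There is a universal polynomial $\Res(G)$ over $\Z$ in the coefficients of $G$ such that:
\begin{itemize}
\item[(i)] $\Res$ is homogeneous of degree $Nq^{N-1}$, and $\Res(\xi_1^q,\dots,\xi_N^q)=1$;
\item[(ii)] over an algebraically closed field, $\Res(G)=0$ if and only if $G(\xi)=0$ for some $\xi\neq0$;
\item[(iii)] $\Res(C\cdot G(M\xi))=\det(C)^{q^{N-1}}\det(M)^{q^N}\Res(G)$ for all $N\times N$ matrices $C$ and $M$.
\end{itemize}
\end{theorem}

\begin{definition}
Let $\cH$ be a vector bundle of rank $N\geq1$ and $\cM$ a line bundle on a variety $S$. A map of sheaves of sets $\theta\colon\cH\to F^{e*}\cH\otimes\cM$ is \textbf{homogeneous of degree $q$} if, in local frames, it is given by $N$ forms of degree $q$ with coefficients in $\cO_S$. As $k$ is infinite, $\theta$ determines these forms. Let $\theta_z$ be the induced map on fibres at a point $z$. We call $\lambda\in\cM(z)$ an \textbf{eigenvalue} of $\theta_z$ if $\theta_z(x)=x^{[q]}\otimes\lambda$ for some non-zero $x\in\cH(z)$.
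\end{definition}

\begin{lemma}\label{charpoly}
Let $\theta$ be as above, and suppose that $\theta_z$ has a non-zero eigenvalue. Then there are $i>0$ and $\sigma\in H^0(S,\cM^i)$ such that $\sigma(z)\neq0$, and $\sigma(z')=0$ whenever $\theta_{z'}=0$.
\end{lemma}

\begin{proof}
Choose a local frame of $\cH$ and a local generator $\mu$ of $\cM$, and give $F^{e*}\cH$ the induced frame. With $\rho:=Nq^{N-1}$, Theorem \ref{resultant}(i) gives
\[
\chi(\lambda):=\Res\big(\lambda\xi^{[q]}-\theta(\xi)\big)=\lambda^\rho+\sigma_1\lambda^{\rho-1}+\dots+\sigma_\rho,
\]
where $\sigma_i$ is homogeneous of degree $i$ in the coefficients of $\theta$.

Changing the frame of $\cH$ by a matrix $M$ replaces $G(\xi):=\lambda\xi^{[q]}-\theta(\xi)$ with $(M^{[q]})^{-1}G(M\xi)$. Since $\det M^{[q]}=(\det M)^q$, the two factors in Theorem \ref{resultant}(iii) cancel, and $\chi$ is unchanged. Replacing $\mu$ with $c\mu$ divides $\sigma_i$ by $c^i$. Hence the local sections $\sigma_i\mu^i$ glue to a global section of $\cM^i$, which vanishes wherever $\theta$ does.

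At $z$, the polynomial $\chi$ has a non-zero root by Theorem \ref{resultant}(ii). So $\sigma_i(z)\neq0$ for some $i$.
\end{proof}

\section{Descent of Anticanonical Sections}

In this section we construct sections of multiples of $-K_Z$. We work in the following situation.

\begin{setup}\label{setup}
Let $f\colon X\to Z$, $\Delta$ and $\bar m$ be as in Theorem \ref{main}, with $k$ algebraically closed. Put $L:=-(K_X+\Delta)$ and $m:=\dim Z$. Replacing $\bar m$ with a multiple prime to $p$, assume that $\bar m\Delta$ is integral. Let $Z_0$ be the largest smooth open subset of $Z$ over which $f$ is flat. Fix a dense open set $U\subseteq Z_0$ such that, for every $z\in U$:
\begin{itemize}
\item[(i)] $X_z$ is regular and is not contained in $\Supp(\Delta)$;
\item[(ii)] $(X_z,\Delta|_{X_z})$ is strongly $F$-regular;
\item[(iii)] $X_z$ does not meet $\Bs(\bar mL)$.
\end{itemize}
\end{setup}

The local rings of $Z$ in codimension one are discrete valuation rings, and $X$ is flat over them because it is integral and dominates $Z$. Hence $Z\setminus Z_0$ has codimension at least two. Over $U$, the morphism $f$ is smooth with irreducible fibres.

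For each $z\in U$, fix \'etale coordinates $t=(t_1,\dots,t_m)$ on $Z$ vanishing at $z$. We have $\omega_X|_{X_z}=\omega_{X_z}\otimes\omega_Z(z)$. So, for $u\in H^0(X,(1-q)K_X)$, we can write
\[
u|_{X_z}=u_z\otimes(dt)^{1-q},\qquad u_z\in H^0(X_z,\omega_{X_z}^{1-q}).
\]

The next lemma is a form of the relative trace of Frobenius and its compatibility with base change (compare \cite{PSZ} and \cite[Section 2]{Eji19}). We include a proof.

\begin{lemma}\label{trace}
In Set-up \ref{setup}, let $A$ be a line bundle on $X$ with $R^if_*A=0$ for all $i>0$. Then $\cE:=(f_*A)|_{Z_0}$ is a vector bundle with fibres $\cE(z)=H^0(X_z,A|_{X_z})$. For every $u\in H^0(X,(1-q)K_X)$ there is an $\cO_{Z_0}$-linear map
\[
\tau_u\colon f_*(A^q)|_{Z_0}\longrightarrow F^{e*}\cE\otimes\omega_{Z_0}^{1-q}
\]
such that, for every $z\in U$ and every section $a$ of $f_*(A^q)$ near $z$,
\begin{equation}\label{fibre}
\tau_u(a)(z)=T_{u_z}(a|_{X_z})^{[q]}\otimes(dt)^{1-q}.
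\end{equation}
\end{lemma}

\begin{proof}
The first claim is cohomology and base change \cite[Theorem III.12.11]{Har}. Tensoring \eqref{duality} on $Z_0$ with $\cE$ gives an isomorphism of $F^e_*\cO_{Z_0}$-modules
\[
F^e_*\big(F^{e*}\cE\otimes\omega_{Z_0}^{1-q}\big)\cong\sHom(F^e_*\cO_{Z_0},\cE),\qquad x^{[q]}\otimes w\mapsto\big(h\mapsto T_w(h)\,x\big).
\]
Define $\tau_u(a)$ as the section that corresponds to the map $h\mapsto T_u(ha)$. It depends $\cO_{Z_0}$-linearly on $a$.

Near $z\in U$, take a frame $\epsilon_1,\dots,\epsilon_r$ of $\cE$ and write $\tau_u(a)=\sum_ic_i\,\epsilon_i^{[q]}\otimes(dt)^{1-q}$. By definition,
\[
T_u(ha)=\sum_iT_t(hc_i)\,\epsilon_i
\]
for every local function $h$ on $Z$. Take $h=(t_1\cdots t_m)^{q-1}$ and restrict to $X_z$. Since $f$ is smooth along $X_z$, we can locally complete $t$ to \'etale coordinates $(t,y)$ on $X$ and trivialise $A$. Applying \eqref{restriction} on $X$ to the left side, and on $Z$ to the right side, we get
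\[
T_{u_z}(a|_{X_z})=\sum_ic_i(z)^{1/q}\,\epsilon_i|_{X_z}.
\]
This is \eqref{fibre}.
\end{proof}

\begin{theorem}\label{descent}
In Set-up \ref{setup}, let $l$ be a positive multiple of $\bar m$, let $s\in H^0(X,lL)$, and let $z\in U$ be a point with $s|_{X_z}\neq0$. Then there are $\nu>0$ and $\sigma\in H^0(Z,-\nu K_Z)$ such that $\sigma(z)\neq0$, and $\sigma(z')=0$ for every $z'\in U$ with $s|_{X_{z'}}=0$.
\end{theorem}

\begin{proof}
Put $\Phi:=X_z$ and $D:=\divi(s|_\Phi)$. Choose $e$ divisible enough that Lemma \ref{sfr} applies to $(\Phi,\Delta_\Phi)$ and $D$, and that $q-1=l+b\bar m$ for an integer $b>0$. Let $(v_j)_j$ be a basis of $H^0(X,\bar mL)$, and set
\[
u_j:=s\,v_j^b\in H^0(X,(q-1)L)\subseteq H^0(X,(1-q)K_X).
\]
On the open subset of $\Phi$ where $v_j\neq0$, the divisor of $u_{j,z}$ is $(q-1)\Delta_\Phi+D$. These open sets cover $\Phi$. By Lemma \ref{sfr}, the map
\[
\sum_jT_{u_{j,z}}\colon\ \bigoplus_jF^e_*\cO_\Phi\longrightarrow\cO_\Phi
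\]
is surjective. Let $\cK$ be its kernel.

With $q$ now fixed, let $A$ be a high power of a very ample line bundle on $X$, and put $A_\Phi:=A|_\Phi$. By Serre vanishing we may assume that $R^if_*A=0$ for $i>0$, that $H^1(\Phi,\cK\otimes A_\Phi)=0$, and that every section of $A_\Phi^q$ is the restriction of a form on the ambient projective space. The last two conditions make the maps
\[
\sum_jT_{u_{j,z}}\colon\bigoplus_jH^0(\Phi,A_\Phi^q)\to H^0(\Phi,A_\Phi)
\qquad\text{and}\qquad
\Sym^qH^0(\Phi,A_\Phi)\to H^0(\Phi,A_\Phi^q)
\]
surjective. So, if $x_1,\dots,x_r$ is a basis of $H^0(\Phi,A_\Phi)$, there are forms $P_{ij}$ of degree $q$ in $r$ variables, with coefficients in $k$, such that
\begin{equation}\label{eigen}
x_i=\sum_jT_{u_{j,z}}\big(P_{ij}(x_1,\dots,x_r)\big),\qquad i=1,\dots,r.
\end{equation}

We read \eqref{eigen} as an eigenvector equation. With $\cE$ and $\tau$ as in Lemma \ref{trace}, put $\cH:=\cE^{\oplus r}$ and define
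\[
\theta\colon\cH\to F^{e*}\cH\otimes\omega_{Z_0}^{1-q},\qquad
\theta(a_1,\dots,a_r):=\Big(\sum_j\tau_{u_j}\big(P_{ij}(a_1,\dots,a_r)\big)\Big)_{1\leq i\leq r}.
\]
Here $P_{ij}(a_1,\dots,a_r)$ is a local section of $f_*(A^q)$, computed by multiplying sections of $A$. Since the maps $\tau_{u_j}$ are $\cO_{Z_0}$-linear, $\theta$ is homogeneous of degree $q$.

By \eqref{fibre} and \eqref{eigen}, the non-zero vector $x=(x_1,\dots,x_r)\in\cH(z)$ satisfies
\[
\theta_z(x)=x^{[q]}\otimes(dt)^{1-q}.
\]
Thus $\theta_z$ has a non-zero eigenvalue. If $z'\in U$ and $s|_{X_{z'}}=0$, then all the $u_{j,z'}$ vanish, so $\theta_{z'}=0$ by \eqref{fibre}. Lemma \ref{charpoly} gives a section $\sigma$ of a positive power of $\omega_{Z_0}^{1-q}$ with the required values. It extends to $Z$, because $Z$ is normal and $Z\setminus Z_0$ has codimension at least two.
\end{proof}

\begin{remark}
If $T_{u_{j,z}}(1)\neq0$ for some $j$, no resultant is needed: the map $f_*T_{u_j}\colon F^e_*\cO_Z\to\cO_Z$ is already a suitable section of $(1-q)K_Z$. This is the mechanism behind \cite{DS} and \cite{BBC}, and it requires a globally $F$-split fibre. Twisting by $A$ makes local splittings sufficient, and the characteristic polynomial then removes the auxiliary bundle $\cE$.
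\end{remark}

\section{Proof of \texorpdfstring{$C_{n,m}^-$}{C(n,m)-}}

It remains to count how many independent sections Theorem \ref{descent} provides.

\begin{proof}[Proof of Theorem \ref{main}]
Replace the ground field with its finite extension $H^0(Z,\cO_Z)$, and then base change to the algebraic closure. Since the field is perfect, $X$ and $Z$ remain normal varieties. The hypotheses and the Iitaka dimensions are preserved by flat base change. So we are in Set-up \ref{setup}.

By hypothesis (ii), $\kappa:=\kappa(X,L)\geq0$. Choose a multiple $l$ of $\bar m$ such that the morphism $\varphi\colon X_U\to\PP^N$ given by $|lL|$ has image of dimension $\kappa$. For an irreducible closed subset $S\subseteq U$, the set $X_S$ is irreducible; let $Y_S$ be the closure of $\varphi(X_S)$. The sets $Y_z=\varphi(X_z)$ are the fibres over $U$ of the image of $(f,\varphi)\colon X_U\to U\times\PP^N$. After shrinking $U$, they all have the same dimension $d$. As $\varphi|_\Phi$ is given by a subsystem of $|-l(K_\Phi+\Delta_\Phi)|$, we have
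\[
d\leq\kappa(\Phi,-(K_\Phi+\Delta_\Phi))
\]
for every fibre $\Phi$ over $U$. Put $c:=\kappa-d\geq0$. It suffices to prove that $\kappa(Z,-K_Z)\geq c$.

We first find irreducible closed subsets
\[
U=S_0\supset S_1\supset\dots\supset S_c\neq\emptyset\qquad\text{with}\qquad\dim Y_{S_i}=\kappa-i.
\]
Let $S\subseteq U$ be irreducible and closed, of positive dimension. There is a dense open set $V\subseteq X_S$ such that the fibres of $\varphi|_V$ have dimension at most $\dim X_S-\dim Y_S$. Let $S'\subset S$ be an irreducible closed subset of codimension one through a point of $f(V)$. Then $X_{S'}\cap V$ is non-empty of dimension $\dim X_S-1$, and so $\dim Y_{S'}\geq\dim Y_S-1$. Repeating this step, we go down from $U$ to a point. Along the way $\dim Y_S$ falls from $\kappa$ to $d$, by at most one at each step. It therefore takes every intermediate value, which gives the $S_i$.

Set $S_{c+1}:=\emptyset$ and $Y_\emptyset:=\emptyset$. For $0\leq i\leq c$, take a form of positive degree on $\PP^N$ that vanishes on $Y_{S_{i+1}}$ but not on $Y_{S_i}$. It defines a global section of a multiple of $lL$, which is zero on every fibre over $S_{i+1}$ and non-zero on some fibre over $S_i$. By Theorem \ref{descent}, there are $\nu_i>0$ and $\sigma_i\in H^0(Z,-\nu_iK_Z)$ with
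\[
\sigma_i|_{S_i}\neq0,\qquad\sigma_i|_{S_{i+1}}=0.
\]
Taking powers, we may assume that all the $\nu_i$ are equal.

The rational map $(\sigma_0:\dots:\sigma_c)\colon Z\dashrightarrow\PP^c$ is defined on a dense open subset of each $S_i$. Let $W_i$ be the closure of the image of $S_i$. The $i$-th coordinate vanishes on $W_{i+1}$ but not on $W_i$, so
\[
W_0\supsetneq W_1\supsetneq\dots\supsetneq W_c\neq\emptyset.
\]
These sets are irreducible. Hence $\kappa(Z,-K_Z)\geq\dim W_0\geq c$.
\end{proof}

\begin{remark}
Neither hypothesis of Theorem \ref{main} can be dropped. Without (ii), the inequality fails for some ruled surfaces \cite[Example 1.7]{Chang}. Without (i), it fails for the fibrations with non-normal fibres that Benozzo constructs from Tango--Raynaud surfaces in characteristics $2$ and $3$ \cite[Section 5]{Ben}.
\end{remark}

\end{document}
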